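\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Smooth specializations in arbitrary characteristic]{Smooth specializations of exceptional flag varieties and hyperplane sections in arbitrary characteristic}
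\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the flag varieties $G_2/P_2$, $F_4/P_1$, $F_4/P_2$ and $F_4/P_4$ are rigid under smooth projective specialization over every discrete valuation ring. We also prove, in all characteristics, that a smooth specialization of a hyperplane section of a Grassmannian, of a spinor variety, of $E_6/P_1$ or of $E_7/P_7$ is a hyperplane section of the same variety.
\end{abstract}

\maketitle

\section{Introduction}

A flag variety has no nontrivial small deformations in any characteristic \cite{Dem}. This does not tell us what its limits in a smooth family are.

\begin{defn}
A variety $X_0$ is a \emph{smooth specialization} of $X$ if they are the geometric special and generic fibers of a smooth projective scheme over a discrete valuation ring. Mixed characteristic is allowed.
\end{defn}

Let $G/P_i$ denote the flag variety attached to the $i$-th simple root in Bourbaki's numbering. It is defined over $\bZ$, and parabolic subgroups are always smooth. We write $\bS_n=D_n/P_n$ for the spinor variety. The following is known over the complex numbers.

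\begin{thm}\label{thm:char0}
Let $X$ be one of the following complex varieties:
\begin{enumerate}
\item a flag variety of Picard number one other than $B_3/P_2$ \cite{Hw,HM98,HM02,HM04,HM05};
\item a smooth hyperplane section of $\Gr(2,n)$ or $E_6/P_1$ \cite{HM04,HM05,HL};
\item a smooth hyperplane section of $\LG(3,6)$, $\Gr(3,6)$, $\bS_6$ or $E_7/P_7$ \cite{CFL}.
\end{enumerate}
Then every smooth specialization of $X$ over $\bC$ is isomorphic to $X$.
\end{thm}

The exception $B_3/P_2$ is due to Pasquier and Perrin \cite{PP}. The proofs use generic smoothness, integrability of distributions and prolongation of Lie algebras, and each of these can fail in characteristic $p$. The closest earlier work in positive characteristic is by Gutt \cite{Gutt}. He treats cominuscule varieties in equal characteristic $p$, for $p$ above a bound that depends on the variety and on a very ample line bundle on the special fiber. He raises the non-cominuscule varieties and the small characteristics as open problems.

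Our first result concerns the types $F_4$ and $G_2$, which have no cominuscule root. There is no condition on the characteristic or on the polarization.

\begin{thm}\label{thm:exceptional}
Let $G/P$ be one of $G_2/P_2$, $F_4/P_1$, $F_4/P_2$, $F_4/P_4$. Then every smooth specialization of $G/P$ is isomorphic to $G/P$.
\end{thm}

\begin{cor}\label{cor:family}
Let $X\to S$ be a smooth projective morphism to a connected Noetherian scheme. If one geometric fiber is a variety $G/P$ from Theorem \ref{thm:exceptional}, then so are all of them.
\end{cor}

There are two more flag varieties of Picard number one in these types. The variety $G_2/P_1$ is a quadric, and its rigidity follows from \cite{Fuj}. We do not settle the case of $F_4/P_3$.

The variety $F_4/P_4$ is a hyperplane section of $E_6/P_1$, and its rigidity comes from a statement that does not require homogeneity.

\begin{thm}\label{thm:section}
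Let $Y'$ be one of $\Gr(k,n)$ \emph{(}$2\le k\le n-2$, $n\ge5$\emph{)}, $\bS_n$ \emph{(}$n\ge5$\emph{)}, $E_6/P_1$, $E_7/P_7$, in its minimal embedding. Then every smooth specialization of a smooth hyperplane section of $Y'$ is a hyperplane section of $Y'$.
\end{thm}

Most of these sections have moduli, for instance those of $\Gr(3,10)$. For such sections the statement is, to our knowledge, new over $\bC$ as well.

Here is the plan of the proof. Like Hwang and Mok \cite{HM98}, we use induction on the variety of lines through the generic point of the special fiber. In characteristic $p$ we cannot assume that this variety is smooth. However, a line is free once it is parametrized by a point of a smooth scheme over the function field. This suggests a class of \emph{almost smooth} models, related to the weak N\'eron models of \cite{BLR}. The class is preserved on passing to the variety of lines (Lemma \ref{lem:lines}), so we can run the induction inside it, over rings with imperfect residue fields. The induction starts from certain projective bundles (Proposition \ref{prop:bundle}).

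In the inductive step we replace differential geometry by invariant theory. Semistable reduction for a large configuration of flags produces a homogeneous model of the generic fiber (Lemma \ref{lem:git}). If it induced the wrong integral structure on the variety of lines, the discrepancy would define a map from the special fiber to some $G/P_\beta$. This map would be constant along lines (Lemma \ref{lem:transport}), hence constant, and semistability forbids that.

In \S\ref{sec:prelim} we collect facts on flag varieties and their models. Almost smooth models are studied in \S\ref{sec:almost}. The inductive step and the proofs of the theorems are in \S\ref{sec:rigid}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $R$ is a discrete valuation ring with fraction field $F$, uniformizer $\varpi$ and residue field $\kappa$. We call $R$ \emph{strict} if it is complete and $\kappa$ is separably closed. A finite extension of a complete $R$ is its normalization in a finite extension of $F$.

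A \emph{model} of a smooth projective $F$-variety $Y$ is a flat projective $R$-scheme $\cY$ with generic fiber $Y$. We write $\cY^\circ$ for its smooth locus over $R$, and $N$ for the special fiber of $\cY^\circ$. If $Y$ is polarized, a \emph{polarized model} also carries an ample line bundle $\cL$ extending the polarization. Projective bundles parametrize quotients.

We say that $Y$ is \emph{chain connected over $F$} if $Y(F)\neq\emptyset$ and any two $F$-points are joined by a chain of maps $\bP^1_F\to Y$, with all junctions at $F$-points of the $\bP^1_F$. Split flag varieties have this property by the Bruhat decomposition. For free rational curves see \cite[II.3]{Kol96}.

\subsection{Lines on flag varieties}\label{sec:flag}

Let $G$ be a split adjoint simple group, $\alpha$ a long simple root, and $Y'=G/P_\alpha$. For $x\in Y'(F)$, the fiber $\Fl_x$ of $G/B\to Y'$ is the complete flag variety of the Levi factor. The scheme $C'_x$ of lines through $x$ is a partial flag variety of the Levi factor, whose marked nodes are the neighbors of $\alpha$. It is embedded in $\bP(T_x^\vee Y')$ by tangent directions. We need the following cases.
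\[
\begin{array}{c|c@{\qquad\qquad}c|c}
Y' & C'_x & Y' & C'_x\\ \hline
G_2/P_2 & (\bP^1,\cO(3)) & \Gr(k,n) & (\bP^{k-1}\times\bP^{n-k-1},\cO(1,1))\\
\LG(3,6) & (\bP^2,\cO(2)) & \bS_n & (\Gr(2,n),\cO(1))\\
F_4/P_1 & (\LG(3,6),\cO(1)) & E_6/P_1 & (\bS_5,\cO(1))\\
F_4/P_2 & (\bP^1\times\bP^2,\cO(1,2)) & E_7/P_7 & (E_6/P_1,\cO(1))
\end{array}
\]
In the right half, $k$ and $n$ are as in Theorem \ref{thm:section}, and $C'_x$ spans $\bP(T_x^\vee Y')$.

Over $\bC$ this description is in \cite{LM}, and it holds over $\bZ$ for the following reason. As $T_{Y'}$ is globally generated, the scheme of lines through the base point is smooth and projective over $\bZ$. The flag variety of the Levi factor embeds in it, since $[e_{-\beta},e_{-\alpha}]=\pm e_{-\alpha-\beta}$ whenever $\beta$ is a positive root of the Levi factor and $\alpha+\beta$ is a root. The two agree over $\bC$, hence over $\bZ$.

If $Y\subseteq Y'$ is a smooth hyperplane section, the lines of $Y$ through $x$ form the hyperplane section $C_x=C'_x\cap\bP(T_x^\vee Y)$. If $Y=Y'$ we put $C_x=C'_x$. The varieties $C'_x$ in the right half of the table are
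\begin{equation}\label{eq:list}
\bP^a\times\bP^b\ \ (1\le a\le b,\ b\ge2),\qquad \Gr(2,n)\ \ (n\ge5),\qquad \bS_5,\qquad E_6/P_1 .
\end{equation}

\begin{lem}\label{lem:ranktwo}
Let $W$ be a hyperplane section of a split variety $W'$ from \eqref{eq:list}, over any field $F$.
\begin{enumerate}
\item $W$ is chain connected over $F$. If $W'$ is not a product, one can use chains of lines.
\item If $W$ is not smooth, it has a non-smooth $F$-point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An $F$-line of $W'$ meets $W$ in an $F$-point. By the Bruhat decomposition, two $F$-points of $W$ lie either on a line or on a split smooth quadric $Q\subseteq W'$. The dimension of $Q$ is $2,4,6,8$ in the four cases. If $\dim Q=2$, then $Q\cap W$ is $Q$, a smooth conic with an $F$-point, or a pair of $F$-lines. Otherwise the points of $Q$ collinear with both given points include an $F$-line, and this line meets $W$.

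(2) In the first two cases $W$ is given by a bilinear or alternating form. Its singular locus is the product of the projectivized kernels, or the Grassmannian of $2$-planes in the kernel.

In the other cases we use the orbits on hyperplanes, which are the same in all characteristics \cite{Lie,Asc}. The open orbit gives smooth sections by Bertini's theorem. An $F$-point of the closed orbit gives a Schubert divisor, and its closed Bruhat cell is a singular $F$-point. There are no other orbits for $\bS_5$. For $E_6/P_1$ there remain the linear forms $f$ of rank two, and then the adjoint $f^\#$ is a singular $F$-point.
\end{proof}

\begin{lem}\label{lem:generic}
Let $Y$ be a smooth hyperplane section of a split variety in the right half of the table, and let $x$ be its generic point. Then $C_x$ is smooth.
\end{lem}

\begin{proof}
A rational point of $C_x$ is a family of lines over an open subset of $Y$, with a section mapping identically to that subset. So $T_Y$ is generically globally generated on the line, and the line is free. Thus all rational points of $C_x$ are smooth, and Lemma \ref{lem:ranktwo}(2) applies.
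\end{proof}

\subsection{Homogeneous models}

Let $G$ be split adjoint semisimple over $F$. A \emph{homogeneous model} of $G/P$ is the scheme of parabolic subgroups of type $P$ in a semisimple $R$-group scheme with generic fiber $G$. It determines a homogeneous model of $G/B$. If $R$ is strictly henselian, the homogeneous models are the $G(F)$-translates of $(G/P)_R$.

\begin{lem}\label{lem:cartan}
Let $R$ be strictly henselian, and let $\cT_1\ne\cT_2$ be homogeneous models of $G/B$. There are a big cell in $(\cT_1)_\kappa$ and a simple root $\beta$ such that $\cT_1\dashrightarrow\cT_2$ is defined on this cell and sends it into one fiber of $(\cT_2)_\kappa\to(G/P_\beta)_\kappa$.
\end{lem}

\begin{proof}
By the Cartan decomposition, in suitable coordinates on a big cell the map multiplies the coordinate of each positive root $\gamma$ by $\varpi^{\langle\gamma,\lambda\rangle}$. Here $\lambda\neq0$ is a dominant coweight. Choose $\beta$ with $\langle\beta,\lambda\rangle>0$.
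\end{proof}

\begin{defn}
Let $Y$ be $Y'=G/P$ or a smooth hyperplane section of it. A model $\cY$ of $Y$ is \emph{standard} if $N$ is geometrically integral and there is a homogeneous model $\cY'$ of $Y'$ with the following property. The closure $\cY^h$ of $Y$ in $\cY'$ has integral special fiber, and $\cY^\circ\dashrightarrow\cY^h$ is an isomorphism at the generic points of the special fibers.
\end{defn}

In this situation $\cY^h$ is normal, so a line bundle on $\cY^h$ has the same sections as the corresponding line bundle on $\cY^\circ$. A quasi-compact scheme embeds as an open subset in the Proj of the section ring of an ample line bundle. Hence, as in \cite{MM},
\begin{equation}\label{eq:open}
\cY^\circ\ \text{is an open subscheme of}\ \cY^h .
\end{equation}

\begin{lem}\label{lem:descent}
Let $Y$ be $\bP^a$, $\bP^1\times\bP^2$, $\LG(3,6)$, or a smooth hyperplane section of a variety from \eqref{eq:list}. Let $\cY$ be a model with $N$ geometrically integral. If $\cY$ becomes standard after an extension of discrete valuation rings, then it is standard. The model $\cY'$ is determined by $\cY^\circ$.
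\end{lem}

\begin{proof}
We attach to $\cY^\circ$ a lattice $\Lambda$ in a projective representation of $G$, up to scaling. For a product $Y'$, take the tensor product of the sections on $\cY^\circ$ of $\cO(1,0)$ and $\cO(0,1)$. For $\bP^a$ and $\LG(3,6)$, take $H^0(\cY^\circ,\cO(1))$. In the other cases take
\[
\Lambda=\ker\big(\mathrm{Sym}^2H^0(\cY^\circ,\cO(1))\to H^0(\cY^\circ,\cO(2))\big).
\]
Restriction identifies the quadrics containing $Y'$ with those containing a hyperplane section, since $Y'$ is linearly normal. So this last $\Lambda$ lies in a minuscule representation, of dimension $\binom n4$, $10$ or $27$.

Suppose $\cY$ is standard. The restriction sequences from $\cY'$ to $\cY^h$ show that $\Lambda$ is the corresponding lattice of $\cY'$. In each case $G_\bZ$ is a closed subgroup scheme of the projective linear group. So the group scheme defining $\cY'$ is the closure of $G$ in $\mathrm{PGL}(\Lambda)$, which proves uniqueness. Both $\Lambda$ and this closure commute with flat base change, and semisimplicity descends. This proves the first assertion.
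\end{proof}

\section{Almost smooth models}\label{sec:almost}

\begin{defn}
A model $\cY$ is \emph{almost smooth} if every $\kappa$-morphism from a smooth $\kappa$-scheme to $\cY_\kappa$ factors through $N$.
\end{defn}

A smooth scheme over a separable algebraic extension of $\kappa$ is a base change of a smooth $\kappa$-scheme. So the condition survives passage to the completed strict henselization. In the rest of this section $R$ is strict.

\subsection{Linear spaces and chains}

An \emph{$m$-plane} of a polarized model is a morphism from $\bP^m$ to a geometric fiber that pulls $\cL$ back to $\cO(1)$. A $1$-plane is called a line.

\begin{lem}\label{lem:moduli}
The $m$-planes, up to reparametrization, form a projective $R$-scheme $M_m$. It has a universal family $\bP(\cF)\to\cY$ that pulls $\cL$ back to $\cO(1)$, and $\det\cF$ is ample.
\end{lem}

\begin{proof}
An $m$-plane is finite and birational onto its image. So $\mathrm{PGL}_{m+1}$ acts freely on the scheme of such maps, and the quotient is an algebraic space of finite type.

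Consider an $m$-plane over the fraction field of a complete discrete valuation ring with algebraically closed residue field. Normalize $\cY$ in it. The special fiber has degree one, so it is integral, and it has $h^0(\cL)\ge m+1$. An integral polarized variety with these invariants is $(\bP^m,\cO(1))$ \cite{Gor}. Thus the $m$-plane extends uniquely, and $M_m$ is proper. The morphism sending an $m$-plane to its Chow form is quasi-finite, and it is defined by sections of a power of $\det\cF$.
\end{proof}

The next lemma is the usual specialization of rational chains, cf.\ \cite{Kol04}.

\begin{lem}\label{lem:chain}
Let $\mathcal Z$ be projective over $R$, with an ample line bundle, and let $g:\bP^1_F\to\mathcal Z$ have degree $d$. The reductions of the images of two $F$-points are joined by a chain of maps $\bP^1_\kappa\to\mathcal Z_\kappa$ of total degree at most $d$.

In particular, if $\cY$ is almost smooth and $Y$ is chain connected over $F$, then $N$ is geometrically integral.
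\end{lem}

\begin{proof}
Resolve $\bP^1_R\dashrightarrow\mathcal Z$ by blowing up closed points. At each stage the two sections meet the special fiber at $\kappa$-points. They stay connected by components isomorphic to $\bP^1_\kappa$ that meet at $\kappa$-points. This gives the chain.

For the last assertion, all such chains lie in $N$. The $\kappa$-points are dense in $N$, and they lift to $Y(F)$. So $N$ is smooth and connected, and has a rational point.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $Y$ be a smooth hyperplane section of a variety from \eqref{eq:list}. If $\cY$ is almost smooth and standard, then $\cY^h$ is smooth.
\end{lem}

\begin{proof}
By \eqref{eq:open}, $N$ is open in $\cY^h_\kappa$. A map $\bP^1_\kappa\to\cY^h_\kappa$ that meets $N$ induces a map $\bP^1_\kappa\to\cY_\kappa$. The latter lands in $N$, so the former does too. By Lemma \ref{lem:ranktwo}(1), every $\kappa$-point of $\cY^h_\kappa$ therefore lies in $N$. Now use Lemma \ref{lem:ranktwo}(2).
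\end{proof}

\subsection{The variety of lines}\label{sec:setup}

We fix the following setting. Either $Y=Y'$ is in the left half of the table, or $Y$ is a smooth hyperplane section of a variety $Y'$ in the right half. Let $\cY$ be an almost smooth model, polarized by $\cO(1)$. Assume that
\begin{itemize}
\item[(i)] $\cY$ is smooth, or
\item[(ii)] $Y'$ is one of $\LG(3,6)$, $\Gr(2,n)$, $\bS_5$, $E_6/P_1$.
\end{itemize}
In both cases $N$ is geometrically integral. Let $\eta$ be its generic point and put $O=\cO_{\cY,\eta}$. This is a discrete valuation ring with fraction field $F(Y)$ and residue field $\kappa(N)$.

Let $U\to M_1$ be the universal line. The generic fiber of $U\times_\cY\Spec O$ is the smooth variety $C$ of lines through the generic point of $Y$. Let $\cC$ be its closure. The restriction of $\det\cF$ to $\cC$ is ample, since $\cC\to(M_1)_O$ is finite. It is isomorphic to the cotangent line at the marked point. So $\cC$ is a polarized model of $C$ over $O$, for the polarization in the table.

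\begin{lem}\label{lem:lines}
The model $\cC$ is almost smooth. The free lines contained in $N$ form a nonempty irreducible open subset $M^\circ$ of $(M_1)_\kappa$.
\end{lem}

\begin{proof}
Consider a morphism from a smooth $\kappa(N)$-scheme to the special fiber of $\cC$. Spread it out to a smooth morphism $S\to N$, a $\bP^1$-bundle $\mathcal P\to S$ with a section $\sigma$, and a map $f:\mathcal P\to\cY_\kappa$ such that $f\circ\sigma$ is the structure map of $S$. Since $\mathcal P$ is smooth over $\kappa$, the map $f$ lands in $N$.

On any geometric fiber of $\mathcal P\to S$, the bundle $T_{\mathcal P}$ is globally generated, and $df$ is surjective at the marked point. So $f^*T_N$ is globally generated on that fiber. At a free line the evaluation $U\to\cY$ is smooth, and hence $\cC$ is smooth over $O$ there. This proves the first assertion.

The same argument shows that the special fiber of $\cC^\circ$ consists of free lines. It is geometrically integral by Lemma \ref{lem:chain}. It is also the generic fiber of the smooth morphism $U|_{M^\circ}\to N$, and the second assertion follows.
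\end{proof}

\begin{lem}\label{lem:connect}
A rational function on $N_{\bar\kappa}$ that is constant on the general member of $M^\circ$ is constant.
\end{lem}

\begin{proof}
Suppose $h$ is a nonconstant such function. Replacing it by a power, we may assume it is defined over $\kappa$. Let $\mathcal D$ be the line bundle on $N$ of the pencil defined by $h$. A general free line avoids the base locus, so $\mathcal D$ has degree zero on it.

In case (i) we have $b_2(N_{\bar\kappa})=b_2(Y_{\bar F})=1$. Every nonzero effective divisor is then ample, which is a contradiction.

In case (ii), some $F$-line has a reduction of $\mathcal D$-degree zero, because free $\kappa$-lines lift. The variety of lines through any $F$-point is chain connected over $F$, by Lemma \ref{lem:ranktwo} or because it is $\bP^2$. Apply Lemma \ref{lem:chain} to $M_1$. The reductions of two $F$-lines that meet are then connected by ruled surfaces over $\bP^1_\kappa$. These surfaces are smooth, so they map into $N$, and the two reductions have the same $\mathcal D$-degree.

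Any two $F$-points of $Y$ are joined by a chain of $F$-lines. It follows that any two $\kappa$-points of $N$ are joined by complete curves in $N$ of $\mathcal D$-degree zero. A member of the pencil that contains one $\kappa$-point must then contain all of them, which is absurd.
\end{proof}

\subsection{Projective bundles}

\begin{prop}\label{prop:bundle}
Every almost smooth polarized model of one of the following is standard:
\begin{enumerate}
\item $(\bP^a,\cO(e))$ with $e\ge1$;
\item $(\bP^1\times\bP^2,\cO(1,2))$;
\item a smooth hyperplane section of $(\bP^a\times\bP^b,\cO(1,1))$, with $1\le a\le b$ and $b\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Y=\bP(\cE(e))\to\bP^a$, with $\cL$ the tautological bundle. In case (1), $\cE=\cO$. In case (2), $a=e=2$ and $\cE=\cO^2$. In case (3), $e=1$ and $\cE=T(-1)\oplus\cO^{b-a}$. Let $r$ and $\delta$ be the rank and degree of $\cE(e)$. Let $H$ be the extension to $\cY^\circ$ of the pullback of $\cO(1)$. The fibers of $Y\to\bP^a$ define a morphism $\rho:\bP^a_F\to M_{r-1}$.

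\medskip
\emph{Step 1} (Degrees of curves). The Chow ring of $Y$ has a relation
\[
\cL^r-\delta H\cL^{r-1}+H^2\cdot(\cdots)=0 .
\]
On $\cY^\circ$ the left side is represented by a cycle supported on the principal divisor $N$. Its restriction to $N$ therefore vanishes.

Let $\bP^1_\kappa\to M_{r-1}$ land in the closure of the image of $\rho$. The induced $\bP^{r-1}$-bundle maps into $N$. The bundle $H$ is trivial on its fibers, so it is the pullback of some $\cO(j)$. The relation gives
\begin{equation}\label{eq:degree}
\deg\cF|_{\bP^1_\kappa}=\delta j .
\end{equation}
So a nonconstant such curve has degree at least $\delta$.

\medskip
\emph{Step 2} (The base). Put $V=H^0(\cY^\circ,H)$. We claim that $\phi:N\dashrightarrow\bP(V)_\kappa$ is dominant. Take $\kappa$-points $u,u'$ outside the base locus with $\phi(u)\neq\phi(u')$. Lift them to $Y(F)$, and apply Lemma \ref{lem:chain} to the restriction of $\rho$ to the line through their projections.

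The resulting chain is not constant, because $H$ is trivial on each of these $(r-1)$-planes. By \eqref{eq:degree} it has exactly one nonconstant member, and $j=1$ on that member. The corresponding bundle contains $u$ and $u'$, and $\phi$ maps it onto a line. So the closure of $\phi(N)$ contains the line through two general points of it, and is a linear space. It lies in no hyperplane, which proves the claim. This finishes case (1).

\medskip
\emph{Step 3} (The bundle). Identify $\bP(V)$ with $\bP^a_R$. The map $\rho$ is given by a linear system in some $|\cO(d\delta)|$ without fixed component. Let $\Omega$ be the complement of its base locus. Then $\cE$ extends over $\Omega$ as $\rho^*\cF(-e)$. By Step 2, the morphism $\bP(\cE)\to\cY$ is an isomorphism at the generic point of the special fiber. Hence the coordinates of $\bP^a_R$ are the pullbacks of sections of $H$.

A $\kappa$-line that meets $\Omega$ is therefore not contracted by $\rho$. By \eqref{eq:degree} it contains no base point. It follows that $\Omega$ contains all $\kappa$-points, and then all $\kappa$-lines. Over a $\kappa$-line, each section of $\bP(\cE)$ has $H$-degree one, so it is not contracted in $\cY$. Thus $\cE(e)$ is ample on that line. The splitting type of $\cE$ is then $(0,0)$ or $(1,-1)$ in case (2), and $(1,0,\dots,0)$ in case (3).

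\medskip
\emph{Step 4} (Planes). Let $\Pi\subseteq\bP^a_\kappa$ be a $\kappa$-plane. We show that $\cE(-1)$ has no nonzero section $s$ on $\Pi\cap\Omega$. If $s$ vanished somewhere on a $\kappa$-line, it would vanish on that line, then on all $\kappa$-lines meeting it, and so identically. Hence $s$ has no zero on any $\kappa$-line.

Lift $\Pi$ to a plane over $R$, and extend $\cE$ reflexively over the finitely many missing points. Its special fiber $\cE_0$ is torsion free, with $(c_1,c_2)=(0,0)$ in case (2) and $(1,1)$ in case (3). Let $\cQ$ be the cokernel of $s:\cO(1)\to\cE_0^{\vee\vee}$. It is torsion free, and comparing second Chern classes gives
\[
1=\dim_\kappa H^0(\cE_0^{\vee\vee}/\cE_0)+\dim_\kappa H^0(\cQ^{\vee\vee}/\cQ)+c_2(\cQ^{\vee\vee}).
\]
Neither of the first two terms equals $1$, since the supports of these sheaves contain no $\kappa$-point. The last term is zero in case (2). In case (3), $\cQ^{\vee\vee}$ is trivial on all $\kappa$-lines. Its jumping lines form an effective divisor of degree $c_2(\cQ^{\vee\vee})$ in the dual plane. This divisor has no $\kappa$-point, so its degree is not $1$ either. This is a contradiction.

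\medskip
\emph{Step 5} (Conclusion). Put $W=H^0(\Omega,\cE)$. The space $W\otimes\kappa$ injects into $H^0(\Omega_\kappa,\cE)$, and we claim that it generates $\cE$ generically.

In case (2), it would otherwise span a rank one subsheaf with two independent sections, contrary to Step 4. In case (3), Step 4 shows that restriction of $W\otimes\kappa$ to a $\kappa$-line is injective; this is trivial if $a=1$. The source and the target both have dimension $b+1$, and $\cE$ is globally generated on the line. This proves the claim.

So $\bP(\cE)$ embeds in $\cY'=\bP(V)\times\bP(W)$ over the generic point of $\bP(V)_\kappa$. In case (3) the reduced equation of $Y$ has rank at least two, because the sections in $W\otimes\kappa$ are independent. Hence $\cY^h$ has integral special fiber, and $\cY$ is standard.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Semistable configurations of flags}

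\begin{lem}\label{lem:git}
Let $R$ be strict, and let $\cT$ be a smooth $R$-scheme with geometrically integral fibers. Let $\cT_F\to G/B$ be a morphism whose image lies in no Schubert divisor over $\bar F$. After a finite extension of $R$ and a translation by an element of $G(F)$, the rational map $\cT_\kappa\dashrightarrow(G/P_\beta)_\kappa$ is nonconstant for every simple root $\beta$.
\end{lem}

\begin{proof}
Put $V_\beta=H^0(G/P_\beta,\cO(1))$ and $D=\sum_\beta\dim V_\beta$, and fix $n>2D$. Shrink $\cT$ and trivialize the pullbacks of the bundles $\cO(1)$. The functions in the image of $V_\beta$ that are regular along $\cT_\kappa$ form a lattice $\Lambda_\beta$. The reductions of a basis of $\Lambda_\beta$ are linearly independent over $\bar\kappa$. So we can choose $t_1,\dots,t_n\in\cT(R)$ such that, for every $\beta$, no nonzero element of $\Lambda_\beta\otimes\bar\kappa$ vanishes at $\dim V_\beta$ of their reductions. Let $b\in(G/B)^n(F)$ be their image.

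Polarize each factor by the sum $\varrho$ of the fundamental weights. Let $\lambda$ be a nontrivial one-parameter subgroup, dominant for a Borel subgroup $B_\lambda$, and put $c=\langle\varrho,\lambda\rangle>0$. The Mumford weight of a flag lies between $-c$ and $c$. It equals $c$ on the open $B_\lambda$-orbit and $-c$ on $P(\lambda)/B_\lambda$. The complement of the open orbit consists of one Schubert divisor for each $\beta$, so it contains at most $D$ of our flags. The total weight is thus at least $(n-2D)c>0$, and $b$ is semistable.

We use Seshadri's theorem \cite{Ses}: the semistable locus over $R$ has a projective quotient, and closed invariant subsets have closed images in it. Hence the closure of the orbit of $b$ in the semistable locus meets the special fiber. Choose a quasi-section of this closure whose generic point lies in the orbit. After a finite extension and a translation, $b$ then has semistable reduction.

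Suppose the map to $(G/P_\beta)_\kappa$ is constant. Scale the lattice of integral sections in $V_\beta$ so that it maps into $\Lambda_\beta$ but not into $\varpi\Lambda_\beta$. Its image modulo $\varpi$ is spanned by one function. At least $n-D$ of the reductions of the $t_i$ are not zeros of this function. The corresponding flags all reduce to the same point of $G/P_\beta$. Choose $\lambda$ with $P(\lambda)$ the stabilizer of that point. The reduction of $b$ then has weight at most $-(n-2D)c<0$, a contradiction.
\end{proof}

\subsection{The inductive step}

We return to the setting of \S\ref{sec:setup}, and assume that $\cC$ is standard. Let $\cC^h\subseteq\cC'$ be the associated models over $O$. By Lemma \ref{lem:smooth}, $\cC^h$ is either $\cC'$ or a smooth hyperplane section of it. Let $\cT\to\cC'$ be the associated model of the complete flag variety. Its generic fiber is the fiber of $G/B\to Y'$ over the generic point of $Y$.

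Let $R'$ be the strict henselization of the local ring of $U\times_{M_1}U$ at the generic point of the preimage of $M^\circ$. Over $R'$ we have a line $f:\bP^1_{R'}\to\cY^\circ$ with two sections $x,x'$. Let $\ell$ be its generic fiber. Both sections reduce to $\eta$, so they pull $\cT$ back to homogeneous models $\cT_x$ of $\Fl_x$ and $\cT_{x'}$ of $\Fl_{x'}$.

Let $P^\alpha$ be the minimal parabolic subgroup attached to $\alpha$. Let $\Phi$ be the fiber over $\ell$ of the projection from $G/P^\alpha$ to the variety of lines of $Y'$. It is canonically the fiber of $\Fl_x\to C'_x$ over $\ell$, and likewise for $x'$. So $\cT_x$ and $\cT_{x'}$ induce two models $\Phi_x$ and $\Phi_{x'}$ of $\Phi$. The next lemma is an integral version of the parallel transport along minimal rational curves used by Mok \cite{Mok}.

\begin{lem}\label{lem:transport}
We have $\Phi_x=\Phi_{x'}$.
\end{lem}

\begin{proof}
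By \eqref{eq:open}, the tangent space of $\cC^h_x$ along the section given by $f$ is the lattice
\[
T_x=H^0(f^*T_{\cY/R}(-x))\,/\,H^0(T_{\bP^1}(-x))\ \subseteq\ T_\ell C_x .
\]
We first check that $T_x$, up to scaling, determines $\Phi_x$.

Suppose $C'_x$ is a projective space or a product of two. Our section reduces to the generic point of the special fiber of $\cC^h$, so $T_x$ surjects onto the tangent lattice of each factor. The model $\Phi_x$ is the product of the flag schemes of these lattices.

Otherwise, the lines of $\cC'_x$ through our section form a homogeneous model $\cW'$, whose complete flag scheme is $\Phi_x$. Those that lie in $\cC^h_x$ form a subscheme $\cW\subseteq\bP(T_x^\vee)$. By Lemma \ref{lem:generic}, $\cW$ is $\cW'$ or a smooth hyperplane section of it. So $\cW$ is the closure of its generic fiber, and it determines $\cW'$ by Lemma \ref{lem:descent}.

Now choose an isomorphism $\cO(-x)\cong\cO(-x')$ over $R'$. Let $\mathcal N$ be the normal bundle of $\ell$ in $Y'$. We obtain an isomorphism
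\[
\theta:\ T_\ell C'_x=H^0(\mathcal N(-x))\longrightarrow H^0(\mathcal N(-x'))=T_\ell C'_{x'}
\]
that carries $T_x$ to $T_{x'}$. It remains to see that $\theta$ is compatible with the identifications with $\Phi$.

The root subgroup $\mathrm{SL}_2$ of $\ell$ acts transitively on $\ell$ and trivially on $\Phi$. The space $T_\ell C'_x$ is spanned by the root spaces of $-\beta$, for the positive roots $\beta$ of the Levi factor with $\langle\beta,\alpha^\vee\rangle\ne0$. As $\alpha$ is long, all these pairings equal $-1$. So the $\mathrm{SL}_2$-module $H^0(\mathcal N(-1))$ has a single weight, and is trivial. Therefore, up to a scalar, $\theta$ is induced by an element of $\mathrm{SL}_2$ that sends $x$ to $x'$. This gives the compatibility.
\end{proof}

\begin{prop}\label{prop:step}
In the setting of \S\ref{sec:setup}, if $\cC$ is standard, then $\cY$ becomes standard after a finite extension of $R$.
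\end{prop}

\begin{proof}
Spread $\cT$ out over a neighborhood of $\eta$. Its generic fiber is dense in the preimage of $Y$ in $G/B$. This preimage lies in no Schubert divisor, since the Schubert divisors of $Y'$ are singular. Apply Lemma \ref{lem:git} and put $\cY'=(G/P_\alpha)_R$. The conclusions of Lemmas \ref{lem:connect} and \ref{lem:transport} persist after the extension of $R$.

We claim that $\cT$ is the pullback of $(G/B)_R\to\cY'$ along $\Spec O\to\cY'$. Suppose not, and apply Lemma \ref{lem:cartan} to the Levi factor over the strict henselization of $O$. We get a simple root $\beta\neq\alpha$ and a big cell in the special fiber of $\cT$ on which the map to $(G/P_\beta)_\kappa$ is defined and constant. So the map $\cT_\kappa\dashrightarrow(G/P_\beta)_\kappa$ factors through a rational map $h:N\dashrightarrow(G/P_\beta)_\kappa$.

The special fiber of $\cC^h$ meets the image of this big cell in $\cC'$. This is clear if $\cC^h=\cC'$. Otherwise it holds because that special fiber is a smooth hyperplane section, while the complement of the image is a singular one. Since our line is generic, the pullbacks of the big cell to $\cT_x$ and $\cT_{x'}$ meet the special fibers of $\Phi_x$ and $\Phi_{x'}$ in dense open sets.

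By Lemma \ref{lem:transport}, some $R'$-point of $\Phi_x=\Phi_{x'}$ reduces into both open sets. It defines a flag over $x$ and a flag over $x'$. They have the same image in $G/P^\alpha$, and hence in $G/P_\beta$. So $h$ takes the same value at the reductions of $x$ and $x'$. Thus $h$ is constant on the general member of $M^\circ$, and it is constant by Lemma \ref{lem:connect}. This contradicts Lemma \ref{lem:git}, and the claim is proved.

Let $Z\subseteq\cY'_\kappa$ be the closure of the image of $N$. By Lemma \ref{lem:git} for $\beta=\alpha$ and Lemma \ref{lem:connect}, the general member of $M^\circ$ is not contracted. So it maps onto a line of $\cY'_\kappa$. By the claim, for a general point $z\in Z$, the variety $Z$ contains all the lines through $z$ that are parametrized by the special fiber of $\cC^h$.

If $Y=Y'$, then $Z$ contains every line that meets it. Its preimage in $G/B$ is then a union of fibers of each of the $\bP^1$-fibrations attached to the simple roots. Hence $Z=\cY'_\kappa$.

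If $Y$ is a hyperplane section, the directions of these lines span a hyperplane in $T_z\cY'_\kappa$. Hence $\dim Z\ge\dim Y$. The special fiber of $\cY^h$ is a hyperplane section of $\cY'_\kappa$, and it is integral because $\cO(1)$ generates the Picard group. It therefore equals $Z$.

In both cases $O$ dominates the local ring of $\cY^h$ at the generic point of its special fiber. These are discrete valuation rings with the same fraction field, so they are equal.
\end{proof}

\subsection{Proof of Theorems \ref{thm:exceptional} and \ref{thm:section}}

\begin{prop}\label{prop:induction}
Let $Y$ be a polarized variety from Proposition \ref{prop:bundle}, or $\LG(3,6)$, or a smooth hyperplane section of a variety from \eqref{eq:list}. Over any discrete valuation ring, every almost smooth polarized model of $Y$ is standard.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:chain} and \ref{lem:descent}, we may assume that $R$ is strict, and it suffices to reach the conclusion after a finite extension. We use induction on $\dim Y$. If Proposition \ref{prop:bundle} does not apply, we are in case (ii) of \S\ref{sec:setup}. By the table and Lemma \ref{lem:generic}, $C$ is a variety of smaller dimension from the same list. Its model $\cC$ is almost smooth by Lemma \ref{lem:lines}, hence standard. Proposition \ref{prop:step} completes the proof.
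\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exceptional} and \ref{thm:section}]
Let $\cY$ be a smooth projective $R$-scheme whose geometric generic fiber is $G_2/P_2$, $F_4/P_1$, $F_4/P_2$, or a hyperplane section as in Theorem \ref{thm:section}. After extending $R$, we may assume that $R$ is strict and that the generic fiber is the split variety or a hyperplane section of it. Restriction identifies the Picard group of $\cY$ with that of the generic fiber, which has rank one. So $\cO(1)$ extends to an ample line bundle, and we are in case (i) of \S\ref{sec:setup}.

By Lemma \ref{lem:lines} and Proposition \ref{prop:induction}, $\cC$ is standard. By Proposition \ref{prop:step}, $\cY$ is standard after a finite extension. Since $\cY=\cY^\circ$ is proper, \eqref{eq:open} gives $\cY=\cY^h$. This proves Theorem \ref{thm:section}, and Theorem \ref{thm:exceptional} for the first three varieties.

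Finally, the subgroup $F_4\subset E_6$ fixes a linear form on the $27$-dimensional representation \cite{Asc}. A check on root vectors shows that $F_4/P_4\to E_6/P_1$ is a closed immersion. Its image has dimension $15$ and lies in the fixed hyperplane, so it is a smooth hyperplane section. In every characteristic the smooth hyperplane sections of $E_6/P_1$ form one orbit, as recalled in the proof of Lemma \ref{lem:ranktwo}. The case of $F_4/P_4$ thus follows from Theorem \ref{thm:section}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Consider the set of points of $S$ whose geometric fiber is $G/P$. It is stable under generization because $H^1(G/P,T_{G/P})=0$ \cite{Dem}. It is stable under specialization by Theorem \ref{thm:exceptional}, since any specialization in a Noetherian scheme is realized by a discrete valuation ring. As $S$ is connected, this set is all of $S$.
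\end{proof}

\end{document}
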